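\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem*{TC}{Tiling Conjecture}
\newtheorem{QUE}{Question}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Tight cuts, expansion and polygonality]{Tight cuts, expansion and polygonal surfaces in doubles of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Wilton conjectured that every minimal diskbusting word in a free group is polygonal. We prove this for words, and for lists of words, when (1) every vertex of the Whitehead graph whose degree is above three and below the maximum lies between two nested tight cuts, or (2) the Whitehead graph has a spectral gap and small edge multiplicities. Case (1) occurs in every rank and contains both theorems of Kim and Oum. Its proof uses $T$-joins and network flows, and the proof of (2) uses random walks and convex duality. The conjecture in full remains open.
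\end{abstract}
\maketitle

\section{Introduction}
By a \emph{hyperbolic surface group} we mean $\pi_1(S)$ for a closed surface $S$ with $\chi(S)<0$. Let $F_n$ be free on $a_1,\ldots,a_n$, where $n\ge2$, and let $U$ be a finite list of nontrivial cyclically reduced words. Join two roses with $n$ petals by one cylinder for each word of $U$, attached along that word at both ends. The result is a square complex $X(U)$, whose fundamental group $D(U)$ is the \emph{double} of $F_n$ along $U$. Doubles have long served as a test for the following question.

\begin{QUE}[Gromov]\label{que:gromov}
Must a one-ended word-hyperbolic group contain a hyperbolic surface group?
\end{QUE}

Classes in which the answer is known to be yes include:
\begin{enumerate}
\item Coxeter groups~\cite{GLR};
\item closed hyperbolic $3$-manifold groups~\cite{KM};
\item random groups~\cite{CWrandom};
\item graphs of free groups with cyclic edge groups~\cite{Wilton}.
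\end{enumerate}

Wilton's theorem (4) covers hyperbolic doubles. However, a surface subgroup of $D(U)$ need not come from a surface embedded in a cover of $X(U)$. Kim and Wilton~\cite{KW} detected embedded surfaces by a property of $U$ called \emph{polygonality}, and made the following conjecture. The terms are recalled in Section~\ref{sec:poly}.

\begin{TC}[\cite{KW,Kim,KO}]
If $U$ is minimal and diskbusting, then $U$ is polygonal.
\end{TC}

Kim~\cite{Kim} proved it for geometric words. Kim and Oum~\cite{KO} proved it for $n=2$, and for \emph{regular} lists, in which all generators occur equally often. Le and Tran~\cite{LT} recently proved it for lists of total length at most $2n+4$. The folded fatgraphs of Calegari and Walker~\cite{CWlp} give polygonal surfaces for long pseudorandom words in a fixed rank.

Let $W$ be the Whitehead graph of $U$, let $\Delta$ be its maximum degree, and let $T$ be the set of vertices of degree $\Delta$. A set $X$ of vertices is \emph{odd} if $\abs{X\cap T}$ is odd. It is \emph{tight} if it is odd and exactly $\Delta$ edges leave it. We call a vertex $x$ \emph{pinched} if there are tight sets $Y\subseteq Y'$ with
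\[x\in Y'\setminus Y\subseteq\{x,x^{-1}\}.\]
Our first result is the following.

\begin{THM}\label{thm:tight}
Let $U$ be minimal and diskbusting. If every vertex $x$ of $W$ with $3<\deg(x)<\Delta$ is pinched, then $U$ is polygonal.
\end{THM}

The condition is vacuous for regular lists and automatic for $n=2$. So Theorem~\ref{thm:tight} contains both theorems of Kim and Oum, and its proof needs none of their case analysis in rank two. Corollary~\ref{cor:tight} gives further families in every rank.

Our second result concerns the opposite extreme, where there are only trivial tight sets. Suppose that every generator occurs in $U$. Let $m(u,v)$ be the number of edges joining $u$ and $v$, let $\gamma$ be the second smallest eigenvalue of the normalized Laplacian of $W$, and put
\[
\eps=\max_{u,v}\frac{m(u,v)}{\deg(u)},\qquad
\rho=\frac{\sum_v\deg(v)}{\min_v\deg(v)}.
\]

\begin{THM}\label{thm:expander}
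If $\eps\,(\log\rho)^2\le10^{-8}\gamma^2$, then $U$ is polygonal.
\end{THM}

This hypothesis can hold only in large rank. It involves only the numbers of two-letter subwords, so in contrast with~\cite{CWlp} the longer subwords of $U$ may be arbitrary.

These results fall short of the full Tiling Conjecture, and they do not answer Question~\ref{que:gromov} for any new group. What they add to~\cite{Wilton} is a surface embedded in a finite cover of $X(U)$.

The paper is arranged as follows. Section~\ref{sec:poly} recalls how Kim and Oum reduce polygonality to a problem about cycles of $W$. In Section~\ref{sec:tight} we cut $W$ along tight sets, solve this problem on the three kinds of pieces that remain, and glue the solutions. In Section~\ref{sec:expander} we use closed random walks to solve a whole family of such problems approximately, and deduce an exact solution by convexity.

\section{Polygonality and Balanced Weightings}\label{sec:poly}

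\subsection{Polygonality}
The list $U$ is \emph{minimal} if no automorphism of $F_n$ decreases its total cyclically reduced length. It is \emph{diskbusting} if $F_n$ has no nontrivial decomposition $A*B$ with every word of $U$ conjugate into a factor. The latter holds exactly when $D(U)$ is one-ended~\cite{GW}.

We call $U$ \emph{polygonal} if there are a closed surface $S$, obtained by pairing the sides of $m$ polygons, and an immersion of $S^{(1)}$ into the rose, such that $\chi(S)<m$ and the boundary of each polygon reads a nonzero power of a word of $U$. In that case a finite cover of $X(U)$ contains an embedded $\pi_1$-injective closed hyperbolic surface~\cite{KW,Kim}.

\subsection{Whitehead graphs}
Graphs may have parallel edges but, unless directed, have no loops. A \emph{cycle} is a connected $2$-regular subgraph, and a \emph{bigon} is a cycle of length two. We write $\delta(X)$ for the set of edges with exactly one end in $X$. A \emph{turn at $v$} is an unordered pair of distinct edges of $\delta(v)$.

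The \emph{Whitehead graph} $W$ has the vertices $a_i^{\pm1}$, and one edge from $x$ to $y^{-1}$ for each occurrence of a cyclic subword $xy$ in $U$. Each letter of $U$ belongs to two consecutive such subwords. This defines the \emph{connecting maps}, which are bijections $\delta(v^{-1})\to\delta(v)$, $e\mapsto e^v$, with $(e^v)^{v^{-1}}=e$. In particular, $\deg(a_i)=\deg(a_i^{-1})$ is the number of occurrences of $a_i^{\pm1}$.

\begin{PROP}[see {\cite[Proposition 7]{KO}}]\label{prop:min}
The list $U$ is minimal and diskbusting if and only if $W$ is connected and $\abs{\delta(X)}\ge\deg(v)$ whenever $v\in X$ and $v^{-1}\notin X$.
\end{PROP}

\subsection{Weightings}
A \emph{weighting} of a graph assigns a nonnegative real number to each cycle. The \emph{weight} of an edge or a turn is the total weight of the cycles containing it. A weighting of $W$ is \emph{balanced} if each turn $\{e,f\}$ at a vertex $v^{-1}$ has the same weight as the turn $\{e^v,f^v\}$ at $v$.

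\begin{LEM}[Kim and Oum {\cite[Lemma 10]{KO}}]\label{lem:KO}
The list $U$ is polygonal if and only if $W$ has a balanced weighting that is positive on some cycle of length at least three.
\end{LEM}

The statement in~\cite{KO} uses integer weights. The two versions agree, because the balanced weightings form a rational polyhedral cone.

\section{Tight Cuts and Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

In this section $U$ satisfies the hypotheses of Theorem~\ref{thm:tight}. Call a vertex $x$ \emph{light} if $3<\deg(x)<\Delta$.

The set $T$ is closed under inversion. Hence $\abs T$ is even, and complements of tight sets are tight. An odd set separates some $v\in T$ from $v^{-1}$, so Proposition~\ref{prop:min} gives
\begin{equation}\label{eq:odd}
\abs{\delta(X)}\ge\Delta\quad\text{for every odd set }X.
\end{equation}

\begin{LEM}\label{lem:basic}
\begin{enumerate}[(i)]
\item No set $X$ of vertices of $W$ has $\abs{\delta(X)}=1$.
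\item If $X$ and $Y$ are tight and $X\cap Y$ is odd, then $X\cap Y$ and $X\cup Y$ are tight.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) Suppose that $v$ has degree one, with neighbor $u$. Since $W$ is connected and $n\ge2$, we have $u\ne v^{-1}$. Then $\{u,v\}$ separates $u$ from $u^{-1}$ by $\deg(u)-1$ edges, which is impossible. So all degrees are at least two. If $\abs{\delta(X)}=1$, then Proposition~\ref{prop:min} shows that $X$ is closed under inversion. The degrees in $X$ then have even sum, so $\abs{\delta(X)}$ is even, a contradiction.

(ii) The set $X\cup Y$ is also odd. Now combine~\eqref{eq:odd} with the inequality
$\abs{\delta(X\cap Y)}+\abs{\delta(X\cup Y)}\le\abs{\delta(X)}+\abs{\delta(Y)}$.
\end{proof}

\subsection{Cutting and gluing}
We follow the pattern of the tight cut decomposition in matching theory~\cite{Lovasz}. Let $X_1,\ldots,X_k$ be disjoint tight sets whose union contains $T$. Contracting each $X_i$ to a vertex and deleting loops gives a graph, which we call a \emph{piece}. The contracted vertices are its \emph{terminals}, and they have degree $\Delta$. The other vertices are \emph{inner}. The graph $W$ is itself a piece, with set of terminals $T$.

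A \emph{cut of the piece} is a tight set $Z$ such that each $X_i$ lies in $Z$ or in its complement $\bar Z$. It is \emph{trivial} if $Z$ or $\bar Z$ is one of the $X_i$. A nontrivial cut $Z$ splits a piece $G$ into two pieces with fewer vertices: $G/Z$, obtained by contracting $Z$, and $G/\bar Z$. Each inner vertex of $G$ is an inner vertex of exactly one of them.

A weighting of a piece is \emph{flat} if every turn at a terminal has weight $1$.

\begin{LEM}\label{lem:glue}
Given flat weightings of $G/Z$ and $G/\bar Z$, there is a flat weighting of $G$ in which the turns at inner vertices keep their weights.
\end{LEM}

\begin{proof}
Keep the cycles that avoid the two new terminals, with their weights. Let $e,f\in\delta(Z)$ be distinct. If $C_1\subseteq G/Z$ and $C_2\subseteq G/\bar Z$ are cycles containing $e$ and $f$, then their edges together form a cycle of $G$. Give it the product of the weights of $C_1$ and $C_2$. For fixed $e$ and $f$, the possible $C_1$ have total weight $1$, and so do the possible $C_2$. Hence every turn at a vertex of $G$ keeps its weight.
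\end{proof}

Starting from $W$, split along nontrivial cuts for as long as possible. Call the resulting pieces \emph{final}.

\begin{LEM}\label{lem:final}
A final piece with a light inner vertex $x$ has exactly two terminals, and its set of inner vertices is $\{x\}$ or $\{x,x^{-1}\}$.
\end{LEM}

\begin{proof}
Let $X_1,\ldots,X_k$ define the piece, and let $Y\subseteq Y'$ show that $x$ is pinched. Note that $Y\cap T=Y'\cap T$. For $i=1,\ldots,k$ in turn, do the following. If $Y\cap X_i$ is odd, add $X_i$ to both $Y$ and $Y'$. Otherwise $Y\cap\bar X_i$ is odd, and we remove $X_i$ from both. By Lemma~\ref{lem:basic}(ii) the sets stay tight. Their difference does not grow, and it still contains $x$.

We end with cuts $Z\subseteq Z'$ of the piece such that $x\in Z'\setminus Z\subseteq\{x,x^{-1}\}$. Both are trivial. Since $\bar Z$ and $Z'$ contain the inner vertex $x$, we must have $Z=X_i$ and $\bar Z'=X_j$ for some $i$ and $j$.
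\end{proof}

\subsection{Pieces without light vertices}
For a set $S$ of vertices, an \emph{$S$-join} is a set of edges whose vertices of odd degree are exactly those of $S$. Edmonds and Johnson~\cite{EJ} showed that the convex hull of the incidence vectors of $S$-joins consists of all $z\in[0,1]^E$ such that
\begin{equation}\label{eq:EJ}
\sum_{e\in\delta(X)\setminus F}z_e+\sum_{e\in F}(1-z_e)\ge1
\end{equation}
whenever $F\subseteq\delta(X)$ and $\abs{X\cap S}+\abs F$ is odd; see also~\cite[Chapter 29]{Schrijver}. The next proof adapts the use of two perfect matchings in~\cite[Lemma 16]{KO}.

\begin{LEM}\label{lem:join}
Let $G$ be a graph and let $S$ be a set of vertices of degree $k\ge2$. Suppose that all other vertices have degree at most three, that $\abs{\delta(X)}\ne1$ for all $X$, and that $\abs{\delta(X)}\ge k$ whenever $\abs{X\cap S}$ is odd. Then $G$ has a weighting in which each turn at a vertex of $S$ has weight $1$ and each edge has weight $k-1$.
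\end{LEM}

\begin{proof}
The constant vector $1/k$ satisfies~\eqref{eq:EJ}. For $F=\emptyset$ this is a hypothesis. Otherwise one edge of $F$ contributes $1-1/k$, and a second edge of $\delta(X)$ contributes at least $1/k$. So there is a random $S$-join $J$ containing each edge with probability $1/k$. At a vertex of $S$ the degree of $J$ is odd and has mean $1$, so it is always $1$.

Let $J'$ be an independent copy of $J$. In the symmetric difference of $J$ and $J'$, every vertex has degree $0$ or $2$. Give each cycle the weight $k^2/2$ times the probability that it is a component of this symmetric difference. A turn at a vertex of $S$ is present with probability $2/k^2$, and an edge with probability $2(k-1)/k^2$.
\end{proof}

\subsection{Pieces with light vertices}
Let $G$ be a piece as in Lemma~\ref{lem:final}, with terminals $s,t$ and set of inner vertices $B$. Put $d=\deg(x)$. A \emph{routing} of $G$ assigns nonnegative weights to the $s$--$t$ paths that meet $B$ and to the cycles inside $B$, so that every edge with an end in $B$ has total weight $1$. For a routing $\sigma$ and a turn $\{e,f\}$ at an inner vertex, let $\sigma(e,f)$ be the total weight of the paths and cycles containing that turn.

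\begin{LEM}\label{lem:route}
For every routing $\sigma$, the piece $G$ has a flat weighting in which each turn $\{e,f\}$ at an inner vertex has weight $1+(\Delta-d)\,\sigma(e,f)$.
\end{LEM}

\begin{proof}
Call the edges joining $s$ and $t$ \emph{direct}, and let $\Delta-g$ be their number. Each terminal then sends $g$ edges to $B$. Counting degrees in $B$ gives $g=d/2$ if $\abs B=1$, and $g\le d$ if $\abs B=2$. Delete $\Delta-d$ direct edges to obtain a $d$-regular graph $G_0$.

The graph $G_0$ has a weighting in which every turn has weight $1$. If $\abs B=1$, then $G_0$ is a triangle with all multiplicities equal to $g$; give weight $1$ to each bigon and $1/g$ to each $3$-cycle. If $\abs B=2$, apply Lemma~\ref{lem:join} with $S=V(G_0)$. Its hypotheses hold because $\abs{\delta(X)}=d$ for $\abs X\in\{1,3\}$, and $\abs{\delta(X)}$ is even for $\abs X=2$.

From this weighting keep the cycles without direct edges, and discard the bigons of direct edges. Every other cycle has exactly one direct edge, and deleting it leaves a weighted $s$--$t$ path. These paths give weight $d-g$ to each edge between $B$ and a terminal. Now add the paths and cycles of $\sigma$, with their weights multiplied by $\Delta-d$. All the paths together give weight $\Delta-g>0$ to each edge between $B$ and a terminal.

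Close up each path with each of the $\Delta-g$ direct edges of $G$, sharing its weight equally among the resulting cycles. Finally give weight $1$ to each bigon of direct edges of $G$. A turn at a terminal now has weight $1$, whether it contains zero, one or two direct edges. The turns at inner vertices have the stated weights.
\end{proof}

It remains to choose routings that agree under the connecting maps.

\begin{LEM}\label{lem:balance}
Let $x$ be light. The one or two final pieces having $x$ or $x^{-1}$ as an inner vertex have routings such that $\sigma(e,f)=\sigma(e^x,f^x)$ for every turn $\{e,f\}$ at $x^{-1}$.
\end{LEM}

\begin{proof}
\noindent Case 1: $x$ and $x^{-1}$ lie in different pieces. Identify $\delta(x^{-1})$ with $\delta(x)$ by the connecting map. The terminals of one piece divide this set into halves $I,O$, and those of the other divide it into halves $I',O'$. Then $\abs{I\cap I'}=\abs{O\cap O'}$ and $\abs{I\cap O'}=\abs{O\cap I'}$. Match $I\cap I'$ with $O\cap O'$, and match $I\cap O'$ with $O\cap I'$. In each of the two pieces, every matched pair is a path between the terminals. Give these paths weight $1$.

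\medskip\noindent Case 2: $x$ and $x^{-1}$ lie in one piece, with terminals $s$ and $t$. Color the edges $xs$ and $x^{-1}t$ red, and the edges $xt$ and $x^{-1}s$ blue. Since $\deg(x)=\deg(x^{-1})$ and $\deg(s)=\deg(t)$, the vertices $x$ and $x^{-1}$ meet the same number $r$ of red edges and the same number $b$ of blue edges. Applying~\eqref{eq:odd} to $\{s,x\}$ gives $\Delta+d-2r\ge\Delta$. So $r\le d/2$, and likewise $b\le d/2$.

Define the \emph{type} of a colored edge to be its color, and the type of an edge $xx^{-1}$ to be that edge itself. Form a directed graph $H$ whose nodes are the types, with one arc from the type of $e$ to the type of $e^x$ for each $e\in\delta(x^{-1})$. At each node the in-degree equals the out-degree and is at most $d/2$. Call a pair of arcs \emph{admissible} if their tails are distinct and their heads are distinct. We claim that there are weights $p\ge0$ on the admissible pairs such that
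\begin{enumerate}[(a)]
\item the pairs containing any given arc have total weight $1$;
\item for each pair $N$ of nodes, the pairs with set of heads $N$ and the pairs with set of tails $N$ have the same total weight $p_N$.
\end{enumerate}

Take layers $0,1,\ldots,L$, each a copy of the nodes of $H$, and put a copy of the arcs of $H$ from each layer to the next. The constant $2/d$ is a flow of value $2$ from the first layer to the last, in which each node carries at most $1$. By the integrality of flow polytopes, it is the mean of a random pair of node-disjoint paths. Let $p_L(e,f)$ be $d/(2L)$ times the expected number of steps at which these paths use the arcs $e$ and $f$. Then $p_L$ satisfies (a), and it satisfies (b) up to an error of $d/(2L)$. Any limit point of $p_L$ as $L\to\infty$ proves the claim.

Whenever $p_N>0$, the pair $\{e,f\}$ has heads $N$, and the pair $\{e',f'\}$ has tails $N$, give the edge set $\{e^x,f^x,e',f'\}$ the weight $p(e,f)p(e',f')/p_N$. If $N$ contains no color, this set is a bigon on $x$ and $x^{-1}$. If $N$ contains one color, it is an $s$--$t$ path through both $x$ and $x^{-1}$. If $N$ consists of both colors, it is a union of paths $s,x,t$ and $s,x^{-1},t$, and we give that weight to each of them. By (b), the turn $\{e,f\}$ at $x^{-1}$ and the turn $\{e^x,f^x\}$ at $x$ both receive weight $p(e,f)$. By (a), we have a routing.
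\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
A final piece without light inner vertices has a flat weighting by Lemma~\ref{lem:join}, applied with $S$ its set of terminals and $k=\Delta$. The hypotheses follow from~\eqref{eq:odd} and Lemma~\ref{lem:basic}(i). Weight the other final pieces by Lemmas~\ref{lem:route} and~\ref{lem:balance}. Repeated use of Lemma~\ref{lem:glue} gives a flat weighting of $W$.

This weighting is balanced. At vertices of $T$ all turns have weight $1$, and at light vertices we use Lemma~\ref{lem:balance}. Any other vertex has degree $d\in\{2,3\}$, and by Lemma~\ref{lem:final} it lies in a piece without light inner vertices. Its edges have weight $\Delta-1$, which forces each of its turns to have weight $(\Delta-1)/(d-1)$.

Finally, let $s\in T$. If all edges at $s$ were parallel, they would form a component of $W$, since $\Delta$ is the maximum degree. So some turn at $s$ is not a bigon. It has weight $1$, and Lemma~\ref{lem:KO} applies.
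\end{proof}

\begin{COR}\label{cor:tight}
A minimal and diskbusting list $U$ is polygonal in each of the following cases.
\begin{enumerate}[(i)]
\item Every generator occurs $2$, $3$ or $\Delta$ times.
\item For each generator $x$ occurring fewer than $\Delta$ times, there is a generator $a$ occurring $\Delta$ times such that only $x^{\pm1}$ and $a^{\pm1}$ stand next to $x^{\pm1}$ in the cyclic words of $U$.
\end{enumerate}
\end{COR}

\begin{proof}
In (i) there is no light vertex. In (ii), let $B=\{x,x^{-1}\}$ send $g$ edges to $a$ and $g'$ edges to $a^{-1}$. The odd sets $B\cup\{a\}$ and $B\cup\{a^{-1}\}$ are left by $\Delta-g+g'$ and $\Delta-g'+g$ edges respectively. So $g=g'$ by~\eqref{eq:odd}, and the tight sets $\{a\}\subseteq B\cup\{a\}$ pinch both vertices of $B$.
\end{proof}

When $n=2$, condition (ii) always holds.

\section{Expanders and Proof of Theorem~\ref{thm:expander}}\label{sec:expander}

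In this section $U$ satisfies the hypothesis of Theorem~\ref{thm:expander}. We use $\gamma$ through the inequality
\begin{equation}\label{eq:poincare}
\sum_{uv\in E(W)}(g(u)-g(v))^2\ge\gamma\sum_v\deg(v)(g(v)-\bar g)^2,
\end{equation}
where $\bar g$ is the degree-weighted mean of $g$. Since $\gamma\le2$ and $\rho\ge2n\ge4$, we have $\eps<10^{-7}$. Each vertex has at least $1/\eps$ neighbors, so $\rho>10^7$.

Finding an approximate fractional cycle decomposition from a mixing walk and then correcting it is a known strategy; see Joos and K\"uhn~\cite{JK}. Here we have to prescribe the weights of all turns as well as those of the edges.

\subsection{Choosing the weights of turns}
A turn $\{e,f\}$ at $v^{-1}$ is \emph{free} if neither $\{e,f\}$ nor $\{e^v,f^v\}$ is a bigon. The connecting maps preserve free turns. An edge at a vertex of degree $d$ forms a free turn with all but at most $2\eps d$ of the $d$ edges there.

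\begin{LEM}\label{lem:target}
There is a function $\tau_0$ on the free turns, invariant under the connecting maps, such that at each vertex $v$ of degree $d$,
\[
\frac{0.9}{d}\le\tau_0(e,f)\le\frac{1.1}{d}
\qquad\text{and}\qquad
\sum_f\tau_0(e,f)=1\quad\text{for all }e\in\delta(v).
\]
\end{LEM}

\begin{proof}
We look for $\tau_0(e,f)=(z_e+z_f)/d$ with $z\in\mathbb R^{\delta(v)}$. Let $(Az)_e=z_e+\frac1d\sum_{f\in\delta(v)}z_f$. The equations read $(A-E)z=\mathbf 1$, where $E$ accounts for the pairs that are not free, and $\norm E_\infty\le4\eps$. We have $\norm{A^{-1}}_\infty\le3/2$ and $A^{-1}\mathbf 1=\frac12\mathbf 1$. So there is a unique solution, and it satisfies $\abs{z_e-\frac12}\le3\eps/(1-6\eps)<0.05$. Invariance follows from uniqueness.
\end{proof}

Let $\mathcal V$ be the space of real functions $\tau$ on the free turns such that, for each edge $e$, the sum $\sum_f\tau(e,f)$ has the same value $\tau(e)$ at both ends of $e$. Give $\mathcal V$ the norm $\max\abs{\tau}/\tau_0$. If all turns of a cycle are free, then their indicator function belongs to $\mathcal V$. Let $\mathcal K\subseteq\mathcal V$ be the closed convex cone generated by these finitely many functions. Our aim is to show that $\tau_0\in\mathcal K$, and the main step is the following.

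\begin{PROP}\label{prop:approx}
Every $\tau\in\mathcal V$ within distance $1/2$ of $\tau_0$ is within distance $1/4$ of $\mathcal K$.
\end{PROP}

\subsection{A random walk on darts}
Fix $\tau$ as in Proposition~\ref{prop:approx}. Then $\frac12\le\tau(e)\le\frac32$ for every edge, and $0.45/d\le\tau(e,f)\le2/d$ for every free turn at a vertex of degree $d$.

A \emph{dart} is an oriented edge, and $\bar a$ is the reverse of the dart $a$. Let $\tau(a)$ be the value of $\tau$ on the underlying edge. If the head of $a$ is the tail of $b$ and their edges form a free turn there, let $\tau(a,b)$ be the value of $\tau$ on that turn. Otherwise let $\tau(a,b)=0$. Put
\[
Q(a,b)=\frac{\tau(a,b)}{\tau(a)},\qquad Z=\sum_a\tau(a),\qquad\mu(a)=\frac{\tau(a)}Z.
\]
Then $Q$ is a Markov chain on the darts with stationary distribution $\mu$. Its time reversal is $Q^*(b,a)=\tau(a,b)/\tau(b)$. For a transition at a vertex of degree $d$ we have
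\begin{equation}\label{eq:Q}
Q(a,b)\le\frac4d,\qquad Q^*(b,a)\le\frac4d,\qquad\frac{Q(a,b)}{\mu(b)}\le12\rho.
\end{equation}

\begin{LEM}\label{lem:mix}
Let $k=\lceil400\gamma^{-1}\log\rho\rceil$, $R=(I+Q)/2$ and $P=QR^kQ$. Then $\abs{P(a,b)/\mu(b)-1}\le1/12$ for all darts $a$ and $b$.
\end{LEM}

\begin{proof}
We work in $L^2(\mu)$. Let $\phi$ have mean zero, and put
\[
\mathcal E=\langle\phi,(I-Q)\phi\rangle=\frac1{2Z}\sum_{a,b}\tau(a,b)(\phi(a)-\phi(b))^2.
\]
For a vertex $v$ of degree $d$, let $g(v)$ be the average of $\phi$ over the $2d$ darts entering or leaving $v$. Let $S_v$ be the sum of $(\phi-g(v))^2$ over these darts, and let $S=\sum_vS_v$.

The sum of $(\phi(a)-\phi(b))^2$ over all $a$ entering $v$ and all $b$ leaving $v$ equals $dS_v+2\alpha^2$, where $\alpha$ is the sum of $\phi-g(v)$ over the entering darts. The pairs that are not free contribute at most $4\eps dS_v$ to it. Hence
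\[\mathcal E\ge\frac{0.45(1-4\eps)S}{2Z}\ge\frac S{5Z}.\]
A dart from $u$ to $v$ contributes at least $(g(u)-g(v))^2/2$ to $S$. So~\eqref{eq:poincare} gives $\sum_v\deg(v)(g(v)-\bar g)^2\le S/\gamma$. Comparing $\phi(a)$ with the value of $g$ at the tail of $a$, we get
\[
\norm\phi^2\le\frac3{2Z}\sum_a(\phi(a)-\bar g)^2\le\frac3{2Z}\Bigl(2S+\frac{2S}\gamma\Bigr)\le\frac{9S}{\gamma Z}\le\frac{45\,\mathcal E}\gamma.
\]
Since $\norm{Q\phi}\le\norm\phi$, it follows that
$\norm{R\phi}^2\le\norm\phi^2-\mathcal E/2\le(1-\gamma/90)\norm\phi^2$.

Now $P(a,b)/\mu(b)=\langle h,R^kh'\rangle$, where $h(c)=Q(a,c)/\mu(c)$ and $h'(c)=Q(c,b)/\mu(b)$. Both functions are nonnegative with mean $1$, so their squared norms are at most $12\rho$ by~\eqref{eq:Q}. Therefore
\[\abs{\langle h,R^kh'\rangle-1}\le12\rho\,e^{-\gamma k/200}\le12/\rho\le1/12.\qedhere\]
\end{proof}

\subsection{From closed walks to cycles}
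\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Write $P=\sum_jp_jQ^j$, where $p$ is a probability distribution on $\{2,\ldots,k+2\}$. Then $P^3=\sum_jq_jQ^j$ with $q=p*p*p$. For a closed walk of darts $\omega=(a_0,\ldots,a_{\ell-1})$, with indices modulo $\ell$, put
\[w(\omega)=q_{\ell-1}\prod_{i=0}^{\ell-1}Q(a_i,a_{i+1}).\]
Let $v_i$ be the head of $a_i$, and call $\omega$ \emph{simple} if the $v_i$ are distinct. A simple walk with $w(\omega)>0$ traverses a cycle all of whose turns are free. Let it contribute $Zw(\omega)/(2\ell)$ to the weight of that cycle. The resulting weights of turns form an element $\kappa\in\mathcal K$.

A free turn $\{e,f\}$ corresponds to two transitions $(a,b)$ and $(\bar b,\bar a)$. As $w$ is invariant under rotation,
\[\kappa(e,f)=\tfrac Z2\bigl(N(a,b)+N(\bar b,\bar a)\bigr),\]
where $N(a,b)$ is the sum of $w(\omega)$ over the simple walks with $(a_0,a_1)=(a,b)$. The same sum over all closed walks is $Q(a,b)P^3(b,a)$. By Lemma~\ref{lem:mix}, this lies within a factor $1\pm\frac1{12}$ of $\mu(a)Q(a,b)=\tau(e,f)/Z$.

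We now bound the contribution of the walks that are not simple. Expanding $P^3$ divides the steps from $a_1$ to $a_\ell=a_0$ into three consecutive \emph{blocks}, each with between $2$ and $k+2$ steps. If a block runs from $a_i$ to $a_j$, call
\[a_j,\ldots,a_\ell=a_0,\ a_1,\ldots,a_i\]
its \emph{complement}. The complement visits each of the positions $v_{j-1},\ldots,v_\ell$, $v_1,\ldots,v_i$ once, and misses only $v_{i+1},\ldots,v_{j-2}$. The three sets of missed positions are disjoint. So if $\omega$ repeats a vertex, then one of the three complements repeats a vertex.

Fix one of the three blocks, and fix its complement. Summing over the length and the contents of the block gives the factor $P(a_i,a_j)\le\frac{13}{12}\mu(a_j)$. The product of $\mu(a_j)$ and the transition probabilities along the complement equals $\mu(a)Q(a,b)$ times the probability of producing that complement by running $Q$ forward from $b$ and $Q^*$ backward from $a$. The numbers of steps taken are random and are governed by $p$.

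This process visits at most $2k+7$ vertices. The three vertices of $a$ and $b$ are distinct, because the turn is free. By~\eqref{eq:Q}, each further vertex equals any specified earlier one with conditional probability at most $4\eps$. So a vertex is repeated with probability at most $2\eps(2k+7)^2$. Since $2k+7\le810\gamma^{-1}\log\rho$, the walks that are not simple contribute at most
\[
3\cdot\tfrac{13}{12}\cdot2\eps(2k+7)^2\,\mu(a)Q(a,b)\le\tfrac1{12}\,\mu(a)Q(a,b).
\]
The same estimates hold for $(\bar b,\bar a)$. Hence $\abs{\kappa-\tau}\le\tau/6\le\tau_0/4$ on every free turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Suppose that $\tau_0\notin\mathcal K$. Then there is a linear functional $\lambda$ on $\mathcal V$ of norm $1$ that is nonnegative on $\mathcal K$ and negative at $\tau_0$. Choose $h\in\mathcal V$ of norm $1$ with $\lambda(h)=-1$. By Proposition~\ref{prop:approx}, some $\kappa\in\mathcal K$ is within distance $1/4$ of $\tau_0+h/2$. Then $\lambda(\kappa)\le\lambda(\tau_0)-\frac12+\frac14<0$, a contradiction.

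So $W$ has a weighting that gives weight $\tau_0$ to the free turns and weight $0$ to all other turns. It is balanced by Lemma~\ref{lem:target}, it is nonzero, and it uses no bigon. Lemma~\ref{lem:KO} completes the proof.
\end{proof}

\begin{COR}\label{cor:dense}
For every $K\ge1$ there is $n_0$ such that a list $U$ in $F_n$ with $n\ge n_0$ is polygonal in each of the following cases.
\begin{enumerate}[(i)]
\item For some $m>0$, every reduced two-letter word occurs between $m$ and $Km$ times as a cyclic subword of the words of $U$ and their inverses.
\item The words of $U$ are positive, and for some $m>0$ every $a_ia_j$ occurs between $m$ and $Km$ times as a cyclic subword.
\end{enumerate}
\end{COR}

\begin{proof}
The graph $W$ is a complete or a complete bipartite graph with multiplicities between $m$ and $Km$. Comparing Rayleigh quotients with those for constant multiplicities gives $\gamma\ge1/K$. Moreover $\eps\le K/n$ and $\rho\le2Kn$.
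\end{proof}

\section{Final Remarks}

\subsection*{Uniform lists of cycles}
All edges of $W$ receive the same weight in our constructions, namely $\Delta-1$ in Section~\ref{sec:tight} and $1$ in Section~\ref{sec:expander}. So in both cases we also obtain the stronger form of the conjecture proposed by Le and Tran~\cite{LT}, which asks that every edge lie in the same number of cycles.

\subsection*{Minimality in Theorem~\ref{thm:expander}}
The hypothesis of Theorem~\ref{thm:expander} implies that $U$ is minimal and diskbusting. Indeed, $W$ is connected because $\gamma>0$. Let $X$ contain $v$ but not $v^{-1}$. Passing to the complement if necessary, assume that $X$ carries at most half of the total degree. Then~\eqref{eq:poincare}, applied to the indicator function of $X\setminus\{v\}$, gives
\[\abs{\delta(X)}\ge\deg(v)+\Bigl(\frac\gamma2-2\eps\Bigr)\sum_{u\in X\setminus\{v\}}\deg(u).\]
Since $\gamma>4\eps$, Proposition~\ref{prop:min} applies. The inequality also shows that the only tight sets are the vertices of $T$ and their complements.

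\subsection*{What remains}
Each proof finds a way to change the weights of the turns at one vertex without disturbing the others. In Section~\ref{sec:tight}, tight cuts keep the two sides of that vertex apart. In Section~\ref{sec:expander}, a random walk rarely meets itself. We have no substitute when vertices of intermediate degree are not pinched and walks often meet themselves. This can already happen in rank three.

\end{document}
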